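\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{url}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Ordinary Planes from Nearly Simplicial Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that $n$ points spanning three-dimensional space determine at least $2n/3$
ordinary planes, in the sense of Motzkin. This improves Hansen's bound of $2n/5$ to
the best possible constant. For all sufficiently large $n$ we find that the minimum
is exactly $n$, attained only by points on two skew lines. The proofs also apply to
arrangements of pseudoplanes.
\end{abstract}

\section{Introduction}

A plane spanned by points of a finite set $P\subset\R^3$ is {\em ordinary} if all but
one of the points of $P$ in it lie on a line. Motzkin~\cite{Mot51} introduced these
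planes in order to extend the Sylvester--Gallai theorem to three dimensions. A set
that spans space need not determine a plane with exactly three points, but he proved
that it always determines an ordinary plane, and Hansen~\cite{Han65} later proved the
corresponding statement in every dimension. The problem we consider is to find the
minimum number of ordinary planes determined by $n$ points that are not all coplanar
(see~\cite[Chapter~7]{BMP05}). Points on two skew lines determine exactly $n$. Bonnice
and Kelly~\cite{BonKel71} proved a lower bound of $3n/11$, and in 1980
Hansen~\cite{Han80} raised it to $2n/5$, the best general bound that we know of.

The two-dimensional problem has fared better. Kelly and Moser~\cite{KelMos58} showed
that $n$ noncollinear points determine at least $3n/7$ lines with exactly two points,
a bound that is attained for $n=7$. Csima and Sawyer~\cite{CsiSaw93} obtained $6n/13$
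for $n\ne 7$, and Green and Tao~\cite{GreTao13} found the exact minimum for large $n$.
In space, the methods of Green and Tao have led to precise quadratic bounds for sets
with no three points collinear~\cite{Bal18,LinSwa19}, for which the ordinary planes
are just the three-point planes. That hypothesis excludes the sets with the fewest
ordinary planes.

Our argument can be phrased in terms of a construction of Eppstein~\cite{Epp06}. He lifts a projective
arrangement of lines or pseudolines to the sphere and observes that its dual graph is
a partial cube, which is cubic when the arrangement is simplicial. The near-pencils
give the prisms. A point set in space is dual to an arrangement of planes, and
this construction applies both within each plane and around each vertex. The ordinary
planes are then the vertices whose partial cubes are prisms, and Euler's formula
relates their number to the amount by which the other graphs fail to be cubic. One
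five-plane vertex enters this relation with the wrong sign. We show that every such
vertex can be paid for, because wherever the arrangement around it is simplicial there
must be prisms nearby.

In this paper we use this argument to prove three results. First, every set of $n$
points spanning space determines at least $2n/3$ ordinary planes, and a set of nine
points attains the bound (Theorem~\ref{thm:twothirds}). Second, unless the points lie
on two skew lines, the number of ordinary planes is at least a constant times the
number of connecting lines (Theorem~\ref{thm:lines}). Finally, for all large $n$ the
minimum is exactly $n$, and every set not on two skew lines has at least $2n-O(1)$
ordinary planes (Theorem~\ref{thm:exact}).

All three theorems hold for pseudoplanes, that is, for simple oriented matroids of
rank four. In particular they include the rank four case of a conjecture of Murty,
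that Hansen's existence theorem extends to oriented matroids~\cite{Man82,KnaMar20}.
Some of our tools are familiar. Summing a planar count over all projections of a point
set is a standard device (e.g.,~\cite{PurSmi10}), Lemma~\ref{lem:attached} is due to
Kelly and Moser and to Kelly and Rottenberg, and the idea of following a line that
avoids all defects of an arrangement is taken from Green and Tao.

\section{Preliminaries}

A pseudoline arrangement $B$ in the projective plane will always be assumed not to be
a pencil. The {\em multiplicity} of a point is the number of pseudolines through it,
and $t_m$ denotes the number of points of multiplicity $m$. Points of multiplicity two
and three are {\em double} and {\em triple}. A {\em near-pencil} consists of $m\ge 2$
concurrent pseudolines and one more.

We lift $B$ to the sphere and, as in~\cite{Epp06}, let $C_B$ be the dual graph of
the lifted arrangement. A face $f$ with $|f|$ sides becomes a vertex of degree
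$|f|\ge 3$, so $C_B$ is cubic exactly when $B$ is simplicial. We will need the degrees
of $C_B$ but not its Hamming labels. Their total excess over three is given by an
identity of Melchior~\cite{Mel41}.

\begin{lemma}
\label{lem:melchior}
In the lift of $B$, let $d(v)$ denote the multiplicity of vertex $v$. Then
\[
\sum_v \bigl(3-d(v)\bigr)=6+\sum_f \bigl(|f|-3\bigr).
\]
Therefore $t_2\ge 3+\sum_{m\ge 4}(m-3)t_m$, with equality if and only if $B$ is
simplicial.
\end{lemma}

\begin{proof}
If the lift has $V$ vertices, $E$ edges and $F$ faces, then $\sum d(v)=E$ and
$\sum|f|=2E$. The identity is thus three times Euler's formula $V-E+F=2$.
\end{proof}

\begin{lemma}
\label{lem:adjacent}
Suppose that an edge on a pseudoline $\ell$ of $B$ joins two double points, and that
both faces at this edge are triangles. Then all pseudolines other than $\ell$ are
concurrent.
\end{lemma}

\begin{proof}
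Work on the sphere, and let $\ell_1$ and $\ell_2$ be the curves that cross $\ell$ at
the ends of the edge. The third vertices of the two triangles are the two points
$\pm o$ of $\ell_1\cap\ell_2$. So one half of $\ell_1$, from $o$ to $-o$, contains no
interior vertex other than a double point on $\ell$. Every remaining curve meets this
closed half, and must do so at $\pm o$.
\end{proof}

\begin{lemma}[\cite{KelMos58,KelRot72}]
\label{lem:attached}
If a pseudoline $\gamma$ of $B$ has no double point, then some triangular face has a
side on $\gamma$ and a double point as its opposite vertex.
\end{lemma}

\begin{proof}
Take $\gamma$ as the line at infinity and draw the other pseudolines as a wiring
diagram~\cite[Chapter~6]{BLSWZ99}. At the far left each parallel class is consecutive,
and by assumption each class has at least two members. The wires through a leftmost
crossing $z$ are also consecutive. If there were three or more of them, a middle one
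would cross both of its neighbors and be alone in its class. So $z$ is a double point,
and the face to its left is the required triangle.
\end{proof}

By an {\em arrangement in space} we mean a set of $n$ distinct planes or pseudoplanes
in real projective three-space with no common point. We always work with its lift to
the three-sphere. Each {\em plane} is then a two-sphere, two planes meet in a circle
that we call a {\em line}, and a plane that does not contain a line meets it in two
antipodal {\em vertices}. The planes divide the three-sphere into vertices, edges,
faces and cells. The {\em multiplicity} of a line, or of an edge on it, is the number
of planes containing it, and we speak of double and triple lines and edges. We use the
following facts, which are elementary for planes and standard for
pseudoplanes~\cite[Chapters 4--6]{BLSWZ99}.
\begin{itemize}
\item Each cell is combinatorially a convex three-dimensional polytope.
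\item The lines within any one plane form a lifted pseudoline arrangement.
\item The planes through a vertex $v$ cut a small sphere around $v$ in a lifted
pseudoline arrangement, the {\em link} of $v$. Its vertices, edges and faces
correspond to the edges, faces and cells at $v$. The number of sides of a face of the
link is the degree of $v$ in the corresponding cell.
\end{itemize}
A vertex is {\em ordinary} if its link is a near-pencil. We let $N=2M$ be the number
of ordinary vertices. When the arrangement is the projective dual of a point set, $M$
is the number of ordinary planes of the set, and the lines of the arrangement
correspond to its connecting lines. We call the arrangement a {\em double pencil} if
every plane contains one of two fixed lines. This is the dual of a set of points on
two skew lines, and it has $M=n$.

Let $k(v)$ be the number of planes through $v$, let $d(a,v)$ be the number of lines
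through $v$ in plane $a$, and put $I(v)=\sum_{a\ni v}d(a,v)$. Equivalently, $I(v)$ is
the sum of the multiplicities of the lines through $v$, so it is at least the number
of edges at $v$. Summing Lemma~\ref{lem:melchior} over all $n$ planes gives
\begin{equation}
\label{eq:main}
\sum_v \bigl(I(v)-3k(v)\bigr)+\sum_f\bigl(|f|-3\bigr)=-6n .
\end{equation}

\section{The Four Kinds of Vertex}

We sort the vertices by their links.
\begin{description}
\item[Ordinary vertices.] Here $m\ge2$ planes contain a line, the {\em axis}, and one
more plane is {\em transversal} to it. We call $m$ the {\em order} of the vertex. All
other lines through the vertex are double. We have $I=3m$ and $I-3k=-3$, and the dual
of the link is a prism.

\item[Grid vertices.] The link has five pseudolines and two triple points, which
necessarily share one pseudoline. We call the corresponding plane the {\em center} of
the vertex. The center contains two lines through the vertex, both triple. Each other
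plane contains one triple and two double lines. With the center at infinity, the link
consists of two pairs of parallels, and its only nontriangular face is the bounded
one. So a grid vertex has degree three in every cell that contains one of its triple
edges. Here $I-3k=-1$.

\item[Quadrangle vertices.] The link has six pseudolines, four triple points and three
double points. It is simplicial by Lemma~\ref{lem:melchior}. Each pseudoline crosses
five others, so it has an odd number of double points, and hence exactly one. Thus
each plane contains one double and two triple lines through the vertex. Here $I-3k=0$.

\item[Rich vertices.] These are all the others.
\end{description}

Two rich links will play a special role. One is the arrangement of four pseudolines in
general position. The other has seven pseudolines, six triple points and three double
points, as in the extremal example of Kelly and Moser, and we call a vertex with this
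link a {\em Kelly--Moser vertex}. This link is again simplicial. Each of its
pseudolines has an even number of double points, so it has either two double and two
triple points, or three triple points.

Define $g(3)=1$, $g(m)=m-6$ for $m\ge 7$, and $g(m)=0$ otherwise. For a vertex whose
link has $t_m$ points of multiplicity $m$, put
\[
h=2(I-3k)-\sum_m g(m)\,t_m .
\]

\begin{lemma}
\label{lem:rich}
We have $h=0$ for a vertex on four planes in general position and for a Kelly--Moser
vertex. For every other rich vertex, $h\ge I/42$.
\end{lemma}

\begin{proof}
Let $\mu$ be the largest multiplicity in the link, and suppose first that $\mu\le 4$.
Then $h=4t_2+5t_3+8t_4-6k$ and $t_2+3t_3+6t_4=\binom k2$. Eliminating $t_2$ gives
$h=2k^2-8k-7t_3-16t_4$. A rich vertex with $k=4$ has $t_3=t_4=0$ and $h=0$. If $k=5$
then $t_4=0$ and $t_3\le1$. If $k=6$ then either $t_4=0$ and $t_3\le 3$, or $t_4=1$
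and $t_3\le 1$. In all of these cases with $k=5$ or $6$ we get $h\ge1$. For $k\ge7$ we
eliminate $t_3$ instead, and use $t_2\ge 3+t_4$ to obtain
\[
h=\tfrac53\tbinom k2+\tfrac73t_2-2t_4-6k\ \ge\ \tfrac16(k-7)(5k-6)+\tfrac13t_4 .
\]
So $h\ge0$, with equality exactly for a Kelly--Moser vertex. Now $I\le k(k-1)$. For
$k\le 7$ the claim follows because $h$ is an integer, and for $k\ge 8$ it follows
because the displayed bound is at least $k(k-1)/10$.

Now suppose that $\mu\ge5$, and let $o$ be a point of the link with multiplicity
$\mu$. There are $j\ge2$ pseudolines that miss $o$, each with at least $\mu$ points.
Let $S\ge j\mu$ be the sum of their numbers of points. A pseudoline through $o$ with
only two points has all $j$ of these pseudolines passing through its second point, so
there is at most one such pseudoline. Therefore $I-3k\ge S-3j-1$.

A point other than $o$, of multiplicity $\nu$, lies on at least $\nu-1$ pseudolines
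that miss $o$. Hence the numbers $\nu-1$ sum to at most $S$, and
$I\le\mu+2S\le 5S/2$. Also $g(\nu)\le\theta(\nu-1)$, where $\theta=1/2$ if $\mu\le11$
and $\theta=1$ otherwise. Using $j\le S/\mu$ and $1\le S/(2\mu)$, we get
\[
h\ \ge\ 2(S-3j-1)-\theta S-g(\mu)\ \ge\
S\Bigl(2-\theta-\frac7\mu-\frac{g(\mu)}{2\mu}\Bigr).
\]
The last factor is $1/10$ for $\mu=5$, $1/3$ for $\mu=6$, $1-4/\mu$ for
$7\le\mu\le11$, and $1/2-4/\mu$ for $\mu\ge12$. So $h\ge S/10\ge I/25$.
\end{proof}

If there were no grid vertices, (\ref{eq:main}) would now give $3N\ge 6n$, that is,
$M\ge n$. The rest of the paper deals with the grid vertices.

\section{Ordinary Planes from Tetrahedra}

We begin with two observations that locate ordinary vertices in the simplicial parts
of an arrangement.

\begin{lemma}
\label{lem:tetra}
Let $vw$ be an edge of a cell in which $v$ and $w$ both have degree three. If both
faces of the cell at $vw$ are triangles, then the cell is a tetrahedron.
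\end{lemma}

\begin{proof}
The third vertices of the two triangles separate $v$ and $w$ from any further vertex
of the cell, and the graph of a three-dimensional polytope is 3-connected.
\end{proof}

\begin{lemma}
\label{lem:thin}
Let $vwx$ be a triangular face such that $vx$ and $wx$ are double edges and both cells
at $vwx$ are tetrahedra. Then $x$ is ordinary.
\end{lemma}

\begin{proof}
In the link of $x$, the face $vwx$ becomes an edge that joins two double points and
lies in two triangles. Apply Lemma~\ref{lem:adjacent}.
\end{proof}

Give each vertex a charge of $8(I-3k)$, each face a charge of $8(|f|-3)$, and each
edge a charge of zero. By (\ref{eq:main}) the total is $-48n$. We move charge
according to the following rules.
\begin{enumerate}
\item[(R1)] Each nontriangular face gives $2$ to each of its edges.
\item[(R2)] Each grid vertex takes $2$ from each of its four triple edges.
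\item[(R3)] Each rich or ordinary vertex gives $2$ to each of its triple edges.
\item[(R4)] For each triangle $vwx$ as in Lemma~\ref{lem:thin} in which $vw$ is a
triple edge, $x$ gives $vw$ one unit for each grid vertex among $v$ and $w$.
\item[(R5)] Each rich vertex gives $2(m-6)$ to each ordinary vertex joined to it by an
edge of multiplicity $m\ge7$.
\end{enumerate}
A nontriangular face ends with $6|f|-24\ge0$. Triangles, grid vertices and quadrangle
vertices end with zero. Since a line through a vertex contributes two edges at that
vertex, a rich vertex ends with at least $4h\ge0$.

\begin{lemma}
\label{lem:edges}
Every edge ends with nonnegative charge.
\end{lemma}

\begin{proof}
Only a triple edge $vw$ with a grid vertex $v$ loses any charge. If $w$ is rich or
ordinary, (R3) makes up the loss. So let $w$ be a grid or quadrangle vertex. Then $v$
and $w$ have degree three in all six cells around $vw$.

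Let $F_0,\dots,F_5$ be the faces around $vw$ in cyclic order, so that $F_i$ and
$F_{i+3}$ lie in the same plane. Call $F_i$ {\em narrow} if its two edges adjacent to
$vw$ are both double. If $F_i$ is narrow and $F_{i-1}$, $F_i$, $F_{i+1}$ are
triangles, then both cells at $F_i$ are tetrahedra by Lemma~\ref{lem:tetra}, and (R4)
applies to $F_i$.

Suppose that $w$ is a quadrangle vertex, so the edge loses $2$. If some $F_i$ is not a
triangle, (R1) suffices. Otherwise consider either of the two planes through $vw$
other than the center of $v$. Both of its faces at $vw$ have a double edge at $v$, and
exactly one has a double edge at $w$. So there are two narrow faces, and each supplies
one unit by (R4).

Suppose that $w$ is a grid vertex, so the edge loses $4$. One of the three planes
through $vw$ is the center of neither endpoint, and both of its faces at $vw$ are
narrow; say these are $F_1$ and $F_4$. The faces $F_0,F_1,F_2$ supply at least $2$, by
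(R1) if one of them is not a triangle and by (R4) otherwise. So do the faces
$F_3,F_4,F_5$.
\end{proof}

\begin{lemma}
\label{lem:ordinary}
Every ordinary vertex ends with charge at least $-36$.
\end{lemma}

\begin{proof}
An ordinary vertex $x$ starts with $-24$, so we must show that its net loss is at most
$12$. Each unit that it gives by (R4) belongs to a grid vertex $v$, joined to $x$ by a
double edge, and to a face containing $vx$ whose other edge at $v$ is triple. The edge
$vx$ lies in two planes, neither of them the center of $v$. In each of these planes,
exactly one of the two faces at $vx$ has a triple edge at $v$.

If $x$ has order two then it has six edges, all double. It loses at most $2$ for each
of them by (R4), and nothing by (R3).

Let $x$ have order $m\ge3$. A face with two double edges at $x$ must lie in the
transversal plane. So $x$ loses at most one unit by (R4) for each of its $2m$ double
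edges. It loses $4$ by (R3) if $m=3$, and nothing by (R3) otherwise. This proves the
claim for $m\le 6$.

Finally let $m\ge7$, and suppose that $x$ gives a unit for the grid vertex $v$ and the
triangle $vwx$. The fourth vertices $y$ and $y'$ of the two tetrahedra at $vwx$ are
the neighbors of $x$ along its axis. The triangles $vxy$ and $vxy'$ are the two faces
at $vx$ in the second plane through $vx$, so one of $vy$ and $vy'$, say $vy$, is a
triple edge. Then $y$ lies on lines of multiplicities $3$ and $m$, and can only be
rich. It gives $2(m-6)$ to $x$ by (R5), leaving a net loss of at most $12$.
\end{proof}

\begin{theorem}
\label{thm:twothirds}
Every arrangement of $n$ pseudoplanes in space has $M\ge 2n/3$. In particular, $n$
points spanning three-dimensional space determine at least $2n/3$ ordinary planes. The
constant $2/3$ cannot be increased.
\end{theorem}

\begin{proof}
Only ordinary vertices end with negative charge, so $-48n\ge-36N=-72M$.

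For the last statement take the nine points $(i,j,ij)$ with $i,j\in\{0,1,2\}$. They
lie on three rows and three columns of the doubly ruled surface $z=xy$. A spanned
plane with two points in a common row or column contains both a row and a column. It
then has exactly five points and is not ordinary. Every other spanned plane has
exactly three points, one in each row and column, and there are six such planes.
\end{proof}

The vertices of an arrangement of planes correspond to the facets of its dual
zonotope, so the theorem also says that a four-dimensional zonotope with $n$ zones has
at least $4n/3$ facets that are prisms.

\section{Ordinary Planes from Lines}

The same charges give more information. Their total is negative and each ordinary
vertex ends with at least $-36$, so
\begin{equation}
\label{eq:left}
\text{the final charges of all edges and rich vertices sum to at most } 36N .
\end{equation}
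We will deduce that an arrangement with few ordinary vertices has few defects of any
kind, and then show that a constant fraction of the lines must pass near a defect. All
implied constants in this section are absolute.

Call a vertex {\em tame} if it is a grid, quadrangle or Kelly--Moser vertex, or if it
lies on just four planes, in general position. Call it {\em wild} otherwise. A tame
vertex lies on at most seven planes and at most nine lines. These lines are all double
or triple, and at least one is double.

\begin{lemma}
\label{lem:wild}
If the arrangement is not a double pencil, then the sum of $I(v)$ over all wild
vertices is $O(N)$.
\end{lemma}

\begin{proof}
For rich vertices this follows from Lemma~\ref{lem:rich} and (\ref{eq:left}), and
ordinary vertices of order at most three have $I\le9$. Let $x$ be an ordinary vertex
of order $m\ge4$, so that $I(x)=3m$, and let $y$ be a neighbor of $x$ along its axis
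$\Lambda$. Then $y$ is wild. The line $\Lambda$ contributes $m$ to $I(y)$ and leads to
only two neighbors of $y$. So the vertices $x$ for which $y$ is rich contribute $O(N)$
in total.

Suppose that $y$ is ordinary. Its axis is then $\Lambda$ too, and within each plane
$a\supset\Lambda$ the edge $xy$ joins two double points. If both faces of $a$ at $xy$
are triangles, then by Lemma~\ref{lem:adjacent} all planes not containing $\Lambda$
pass through a vertex of $a\setminus\Lambda$. If this happened for two planes $a$,
then all planes not containing $\Lambda$ would share two distinct antipodal pairs of
vertices, and hence a line. The arrangement would be a double pencil. So $xy$ lies in
at least $m-1$ nontriangular faces, and ends with charge at least $2(m-1)$. Each edge
serves at most two vertices $x$, so (\ref{eq:left}) bounds the remaining contribution.
\end{proof}

Call a vertex {\em quiet} if it and all of its neighbors are tame, and all of its
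edges end with charge zero. Call a line {\em quiet} if all of its vertices and all of
their neighbors are quiet. A quiet vertex $v$ has the following properties.
\begin{enumerate}
\item[(Q1)] No edge at $v$ receives charge by (R4), because the giver would be an
ordinary neighbor of $v$.
\item[(Q2)] An edge at $v$ that lies in a nontriangular face is a triple edge with a
grid endpoint, because any other such edge ends with positive charge.
\item[(Q3)] If $v$ is a grid vertex, all nontriangular faces at $v$ lie in its center.
This follows from (Q2), as every other face at $v$ has a double edge at $v$.
\end{enumerate}

\begin{lemma}
\label{lem:quiet}
Let $\gamma$ be a quiet double line and let $a$ be a plane containing it. Then
$\gamma$ has no grid vertex. Moreover, every edge of $\gamma$ is a side of a
triangular face in $a$ whose opposite vertex is a grid vertex with center $a$.
\end{lemma}

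\begin{proof}
By (Q2), all faces with an edge on $\gamma$ are triangles. A tame vertex has
$d(a,v)=2$ only when it is a grid vertex with center $a$, and then both of its lines
in $a$ are triple. So within $a$ the line $\gamma$ has no double point. By
Lemma~\ref{lem:attached} there is a triangle $xx'z$ in $a$, with $xx'$ on $\gamma$,
such that $z$ is a grid vertex with center $a$.

Let $x'x''$ be the next edge of $\gamma$, and let $x'x''z'$ be the triangle of $a$ on
the same side of $\gamma$. We show that $x'$ is not a grid vertex and that $z'$ is a
grid vertex with center $a$. The lemma then follows by induction around $\gamma$. All
five of these vertices are quiet, and $zx'$ is a triple edge, so there are three
cases.

If $x'$ were a grid vertex, $zx'$ would lose $4$ and receive nothing by (R3) or (R4).
It would therefore lie in two nontriangular faces, both in $a$ by (Q3). This is
impossible, because one of the two faces of $a$ at $zx'$ is the triangle $xx'z$.

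If $x'$ is a quadrangle vertex, the same reasoning shows that the other face $F$ of
$a$ at $zx'$ is not a triangle. Since $d(a,x')=3$, the faces of $a$ at $x'$ on this
side of $\gamma$ are $xx'z$, $F$ and $x'x''z'$. So $x'z'$ is an edge of $F$. By (Q2),
$z'$ is a grid vertex, and by (Q3) its center is $a$.

If $x'$ is a Kelly--Moser vertex, its link is simplicial and is not a near-pencil. By
Lemma~\ref{lem:adjacent} no face has two double edges at $x'$, so $x'z'$ is a triple
edge. It receives $2$ from $x'$ by (R3) and ends with zero. Therefore $z'$ is a grid
vertex and all faces at $x'z'$ are triangles. By Lemma~\ref{lem:tetra}, all cells at
$x'z'$ are tetrahedra. If $a$ were not the center of $z'$, then $z'x''$ would be a
double edge, as is $x'x''$. Lemma~\ref{lem:thin} would then make $x''$ ordinary,
although it is tame.
\end{proof}

\begin{theorem}
\label{thm:lines}
There is a constant $c>0$ such that every arrangement of pseudoplanes in space with
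$L$ lines, other than a double pencil, has $M\ge cL$.
\end{theorem}

\begin{proof}
Charges are integers, so by (\ref{eq:left}) only $O(N)$ edges end with nonzero charge.
By Lemma~\ref{lem:wild} there are $O(N)$ edges and lines incident to wild vertices,
while each tame vertex is incident to $O(1)$ edges and lines. It follows that $O(N)$
vertices are not quiet, that they have $O(N)$ neighbors, and that $O(N)$ lines are not
quiet.

It remains to count the quiet lines, which are double or triple. Every line has at
most $2n$ vertices. A quiet line has at least $2(n-3)/5$ vertices, since at least
$n-3$ planes cross it twice each, and at most five of them do so at any one vertex.
This number is $\Omega(n)$, as $n\ge4$.

Every grid vertex lies on a double line, which by Lemma~\ref{lem:quiet} is not quiet.
So there are $O(nN)$ grid vertices, each incident to four faces of its center. By the
same lemma, each quiet double line is opposite a grid vertex in $\Omega(n)$ of these
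faces. Hence there are $O(N)$ quiet double lines, and $O(N)$ double lines in all.

Every tame vertex lies on a double line, so there are $O(nN)$ tame vertices. Each is
on $O(1)$ lines, and each quiet triple line contains $\Omega(n)$ of them. Hence there
are $O(N)$ quiet triple lines.
\end{proof}

Beck~\cite{Bec83} proved that $n$ points in the plane, at most $m$ of them collinear,
determine $\Omega(n(n-m))$ lines. A generic projection gives the same bound in space.

\begin{corollary}
A set of $n$ points spanning space, with at most $m$ on a line and not contained in
two skew lines, determines $\Omega(n(n-m))$ ordinary planes.
\end{corollary}

This order of magnitude is attained by placing $m$ points on a line and all but one of
the others in a plane through that line. We can now solve the original problem for
large $n$.

\begin{theorem}
\label{thm:exact}
There is a constant $C$ such that every arrangement of $n$ pseudoplanes in space,
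other than a double pencil, has $M\ge 2n-C$. Thus, for $n>C$, any $n$ points spanning
three-dimensional space determine at least $n$ ordinary planes, with equality if and
only if they lie on two skew lines.
\end{theorem}

\begin{proof}
We may assume that $n$ is large and that $M\le2n$. Let $\Lambda$ be a line of maximum
multiplicity $m$, and put $j=n-m$. If $m\le n^{1/3}$ then
$L\ge\binom n2/\binom m2=\Omega(n^{4/3})$, contrary to Theorem~\ref{thm:lines}. So
$m>n^{1/3}$, and all vertices of $\Lambda$ are wild. Each of the $j$ planes $a$ that
do not contain $\Lambda$ meets it at vertices $v$ with $d(a,v)\ge m$.
Lemma~\ref{lem:wild} therefore gives $mj=O(n)$. As $m>n^{1/3}$, this forces $m>n/2$
and $j=O(1)$.

The rest of the argument uses only the underlying matroid, and we state it in the dual
language of points. There are $m$ points on $\Lambda$ and $j$ outer points. Two outer
points $p,p'$ lie in different planes through $\Lambda$, since the set spans space.
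The outer points are not collinear, so there is an outer point $p''$ off the line
$pp'$. The plane through $\Lambda$ and $p''$ misses one of $p$ and $p'$, say $p$. Then
$pp'$ and $pp''$ are two distinct lines skew to $\Lambda$.

Let $\lambda$ be either of these lines. It spans $m$ different planes with the points
of $\Lambda$, each containing only one point of $\Lambda$. An outer point off
$\lambda$ lies in at most one of these planes, so at least $m-j$ of them are ordinary.
At most one plane contains both choices of $\lambda$. Therefore
$M\ge2(m-j)-1=2n-O(1)$.
\end{proof}

\section{Conclusions}

We have determined the best constant in a linear lower bound on ordinary planes valid
for all $n$, and the exact minimum for all large $n$. Both results come from measuring
how far the planar arrangements inside an arrangement in space are from being
simplicial.

The constant $C$ in Theorem~\ref{thm:exact} is effective, but we have not tried to
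make it small, and we do not know the largest $n$ for which the minimum is less than
$n$. It is at least eleven: deleting one point from the twelve-point projective
configuration of the root system $D_4$ leaves only nine ordinary planes. It would also
be of interest to find the best constant in Theorem~\ref{thm:lines}, and to extend
these bounds to higher dimensions. Our argument relies on the fact that only one small
link has the wrong sign in (\ref{eq:main}), and we know of no substitute for this fact
in rank five or more.

\raggedright
\end{document}
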